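\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Imaginary}{Im}
\DeclareMathOperator{\Real}{Re}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bH}{\mathbb{H}^1}
\newcommand{\tM}{\widetilde M}

\begin{document}
\title[$Q$-prime curvature and the fundamental group]{A sharp bound for the
total $Q$-prime curvature in terms of the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32V05; Secondary 32V20}
\keywords{$Q$-prime curvature; CR Paneitz operator; CR sphere theorem}

\begin{abstract}
We prove that a closed CR three-manifold with positive CR Yamabe constant and
nonnegative Paneitz operator satisfies $\int Q'\le 16\pi^2/|\pi_1(M)|$, and we
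determine all cases of equality. This answers a question of Case and Yang. The
proof rests on an integral formula with no Paneitz term, obtained from the
Green's function of $-\Delta_b+\sqrt3\,T+R$.
\end{abstract}

\maketitle

\section{Introduction}

The $Q'$-curvature of Case--Yang~\cite{CY} and Hirachi~\cite{H2} plays the
part in three-dimensional CR geometry that the $Q$-curvature plays in
four-dimensional conformal geometry. On the boundary of a strictly
pseudoconvex domain in $\mathbb{C}^2$, its integral recovers the
Burns--Epstein invariant~\cite{BE}. This paper concerns the way in which that
integral controls the topology of the manifold.

Throughout, $(M^3,J)$ is a closed, connected, strictly pseudoconvex CR
manifold with universal cover $\tM$. A contact form $\theta$ has a Reeb field
$T$, a Tanaka--Webster curvature $R$ and a torsion $A_{11}$. We work in unitary
frames and integrate against $\theta\wedge d\theta$. Set
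\begin{align*}
 \Delta_bu&:=u_{1\bar1}+u_{\bar11}, & W&:=R_1-iA_{11,\bar1},\\
 P_3u&:=u_{\bar111}+iA_{11}u_{\bar1}, & Pu&:=4(P_3u)_{,\bar1}.
\end{align*}
Here $P$ is the Paneitz operator, and $P_3u=0$ characterizes the CR
pluriharmonic functions~\cite{Lee}. The form $\theta$ is
\emph{pseudo-Einstein} if $W=0$ and, more generally, \emph{$Q$-flat} if
$W_{,\bar1}=0$. The integral of
\[ Q':=-2\Delta_bR+R^2-4|A_{11}|^2 \]
is the same for all $Q$-flat contact forms~\cite{CY,T}, and $\int_MQ'$ will
denote this number.

Suppose that $(M,J,\theta)$ is pseudo-Einstein, that its CR Yamabe constant is
positive, and that $P\ge0$. Case and Yang~\cite{CY} proved that
$\int Q'\le16\pi^2$, with equality only for the standard sphere. Case, Cheng
and Yang~\cite{CCY} sharpened this to the identity
\begin{equation}\label{eq:ccy}
 \int_MQ'=16\pi^2-4\int_MG_L^4|\hat A_{11}|^2_{\hat\theta}
 -12\int_M(\log G_L)P(\log G_L),
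\end{equation}
where $G_L$ is a Green's function of the CR Laplacian $L=-4\Delta_b+R$ and
$\hat\theta=G_L^2\theta$. A positive CR Yamabe constant together with $P\ge0$
implies embeddability, by Chanillo--Chiu--Yang~\cite{ChCY}. Conversely,
Takeuchi~\cite[Theorems~1.1 and~1.5]{T} showed that on every embeddable $M$ one
has $P\ge0$ and $\ker P=\ker P_3$, and that a $Q$-flat contact form exists. He
also extended the bound $16\pi^2$ to embeddable manifolds with nonnegative CR
Yamabe constant.

If every finite cover of $M$ is embeddable as well, this bound can be applied
to the covers. Case and Yang~\cite{CY2} obtained in this way a sphere theorem
and the estimate $\int Q'\le16\pi^2/|\pi_1(M)|$. However, embeddability does
not pass to covers: the Rossi spheres are not embeddable, although their
$\mathbb{Z}_2$-quotients are. It is left open in~\cite[Section~1]{CY2} whether
the estimate holds when only $M$ is embeddable. Our main result is that it
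does. We write $\bH$ for the Heisenberg group and put
\[ \cL:=-\Delta_b+\sqrt3\,T+R . \]

\begin{theorem}\label{thm:main}
Let $(M^3,J)$ have positive CR Yamabe constant and nonnegative Paneitz
operator, and let $\theta$ be a $Q$-flat contact form. Then
\begin{equation}\label{eq:bound}
 \int_MQ'\le\frac{16\pi^2}{|\pi_1(M)|},
\end{equation}
where the right side is zero if $\pi_1(M)$ is infinite. Equality holds if and
only if $\tM$ is CR equivalent to the standard sphere $S^3$ or to
$\bH\setminus\{0\}$.

Moreover, if $\int_MQ'>0$, then for every $p\in\tM$ the operator $\cL$ has a
positive Green's function $G$ on $\tM$ with pole $p$, and
\begin{equation}\label{eq:formula}
 |\pi_1(M)|\int_MQ'=16\pi^2-4\int_{\tM}\bigl|A_{11}+iv_{,1}-iv^2\bigr|^2,
\end{equation}
where $v:=e^{i\pi/3}(\log G)_1$.
\end{theorem}

Every quotient of $S^3$ by a finite subgroup of $U(2)$ acting freely
attains~\eqref{eq:bound}. We deduce Theorem~\ref{thm:main} from a statement
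which involves neither embeddability nor the Paneitz operator. It applies, for
instance, to every pseudo-Einstein manifold with $R>0$.

\begin{theorem}\label{thm:general}
Let $(M^3,J,\theta)$ be $Q$-flat, and suppose that $\cL h>0$ for some smooth
function $h>0$. Then \eqref{eq:bound} holds, with the same cases of equality.
If $\pi_1(M)$ is finite, then \eqref{eq:formula} holds for every $p\in\tM$.
\end{theorem}

Theorem~\ref{thm:main} has the following topological consequence.

\begin{corollary}\label{cor:sphere}
Let $(M^3,J)$ be embeddable, with nonnegative CR Yamabe constant and
$\int_MQ'\ge0$. Then $M$ is diffeomorphic to a spherical space form, or is CR
equivalent to a quotient of $\bH\setminus\{0\}$ or of $\bH$. If
$\int_MQ'\ge4\pi^2$, then $M$ is contact diffeomorphic to a quotient of the
standard contact sphere. If $\int_MQ'>8\pi^2$, then it is contact diffeomorphic
to the standard contact sphere.
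\end{corollary}

The last assertion is the gap theorem which is also left open in~\cite{CY2};
the standard $\mathbb{RP}^3$ shows that $8\pi^2$ is optimal. The first
assertion is the classification proposed in~\cite{CY2}, with one exception: a
contact diffeomorphism is expected there for all the spherical space forms, and
we do not prove this when $\int Q'<4\pi^2$.

Since $P$ does not appear in~\eqref{eq:formula}, one may ask whether the
hypothesis $P\ge0$ can be deleted from Theorem~\ref{thm:main}. It cannot.

\begin{proposition}\label{prop:example}
There are pseudo-Einstein structures on $S^3$ with positive CR Yamabe constant
and arbitrarily large total $Q'$-curvature.
\end{proposition}

In conformal geometry, the models for these results are Gursky's bound for the
total $Q$-curvature~\cite{G2}, his vanishing theorem for the first Betti
number~\cite{G1}, and the Green's function formula of Hang--Yang~\cite{HaY}.
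The hypotheses of those theorems lift to finite covers. The difficulty in the
CR case is that the last term of~\eqref{eq:ccy} has no known sign on a cover.

We follow~\cite{CCY} in integrating a transformation law around the pole of a
Green's function, and~\cite{CY2} in passing to covers. The new step is to
replace the derivative $u_1$ of the conformal factor by $cu_1$, where $c$ is a
\emph{complex} constant. The coefficient of $\int uPu$ in the transformation
law then becomes $c^2+|c|^2+\bar c^2$, which vanishes at $c=e^{i\pi/3}$. Along
the circle $|c-1|=1$ the equation of zero scalar curvature is linear in $e^u$.
It is given by $L$ at $c=2$ and by $\cL$ at $c=e^{i\pi/3}$. We use $P\ge0$ on
$M$ itself to carry positivity from $L$ to $\cL$ along this circle. The
positivity of $\cL$ then lifts to every cover.

Section~\ref{sec:twist} contains the local computations, and
Section~\ref{sec:green} constructs the Green's function. In
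Section~\ref{sec:integral} we prove Theorems~\ref{thm:main}
and~\ref{thm:general} and Corollary~\ref{cor:sphere}. In
Section~\ref{sec:example} we prove Proposition~\ref{prop:example}.

\section{Twisted curvature and torsion}\label{sec:twist}

From now on we write $A=A_{11}$, and we write $v$ for the component of a
section of $(T^{1,0})^*$. Subscripts $1,\bar1,0$ denote covariant derivatives,
and $\bar v_1$ means $(\bar v)_1$. If $C$ is a function ($k=0$) or a section of
$(T^{1,0})^*$ ($k=1$), the commutation relations~\cite{Lee} read
\begin{equation}\label{eq:comm}
 C_{1\bar1}-C_{\bar11}=iC_0+kRC,\qquad
 C_{01}-C_{10}=AC_{\bar1}-kA_{\bar1}C .
\end{equation}
For a real function $u$ put $b:=u_{1\bar1}=\frac12(\Delta_bu+iu_0)$. Then
$P_3u=\bar b_1+iAu_{\bar1}$, and \eqref{eq:comm} gives
\begin{equation}\label{eq:third}
 u_{11\bar1}=(2b-\bar b)_1-iAu_{\bar1}+Ru_1 .
\end{equation}

Given $v$, define
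\begin{equation}\label{eq:twisted}
 R^v:=R-4\Real v_{\bar1}-2|v|^2,\qquad A^v:=A+iv_1-iv^2 .
\end{equation}
If $v=\sigma_1$ with $\sigma$ real, then $\hat\theta=e^\sigma\theta$ has
$\hat R=e^{-\sigma}R^v$ and $|\hat A|_{\hat\theta}=e^{-\sigma}|A^v|$;
see~\cite{Lee}. For $c=1$, the next lemma is therefore a form of the
transformation law~\cite[Proposition~6.1]{CY}.

\begin{lemma}\label{lem:identity}
Let $u$ be a real function, let $c\in\mathbb{C}$, and let $v=cu_1$. Put
\begin{gather*}
 N(c):=c^2+|c|^2+\bar c^2,\qquad \cP:=\bar b^2-iAu_{\bar1}^2,\\
 E:=(u_{11}u_{\bar1})_{\bar1}-\bigl((2b-\bar b)u_{\bar1}\bigr)_1 .
\end{gather*}
Then
\begin{equation}\label{eq:identity}
 (R^v)^2-4|A^v|^2=R^2-4|A|^2+8\Real(W\bar v)+4N(c)\Real\cP+D,
\end{equation}
where $D$ is the divergence
\[ D:=8\Real(v\bar v^2-R\bar v-i\bar Av)_1-4|c|^2\Real E
   +8\Imaginary(c^2)\Imaginary E . \]
\end{lemma}

\begin{proof}
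Expand the left side of~\eqref{eq:identity} by degree in $v$. The terms of
degree zero are $R^2-4|A|^2$, and those of degree four cancel. The terms of
degree one are
\[ -8\Real(R\bar v_1+i\bar Av_1)
   =8\Real(W\bar v)-8\Real(R\bar v+i\bar Av)_1 . \]
The terms of degree three are
\[ 16|v|^2\Real\bar v_1+8\Real(v_1\bar v^2)=8\Real(v\bar v^2)_1 . \]
Since $v_{\bar1}=cb$, the terms of degree two are
\begin{multline*}
 16(\Real v_{\bar1})^2-4R|v|^2-4|v_1|^2+8\Real(i\bar Av^2)\\
 =4|c|^2\bigl(2|b|^2-R|u_1|^2-|u_{11}|^2\bigr)+8\Real(c^2\overline{\cP}).
\end{multline*}
By~\eqref{eq:third},
\[ E=|u_{11}|^2+R|u_1|^2-2|b|^2+\cP , \]
and in particular $\Imaginary\cP=\Imaginary E$. Hence the terms of degree two
equal
\[ 4|c|^2\Real(\cP-E)+8\Real(c^2)\Real\cP+8\Imaginary(c^2)\Imaginary E . \]
Adding these expressions gives~\eqref{eq:identity}.
\end{proof}

Note that \eqref{eq:identity} involves $u$ only through $du$. If
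$u\in C^\infty(M)$, integration by parts gives
\begin{equation}\label{eq:paneitz}
 \int_MuPu=-4\int_Mu_{\bar1}P_3u=4\int_M\cP .
\end{equation}

The following lemma will be used in the cases of equality.

\begin{lemma}\label{lem:rigid}
Let $v=cu_1$ with $u$ real and $c\ne0$, and suppose that $R^v=A^v=0$ on an open
set. Put
\[ a:=v_{\bar1},\qquad \kappa:=\frac{\bar c}{c+2\bar c},\qquad
   B:=\kappa W+iA_{\bar1}-\tfrac12R_1 . \]
Then, on that set,
\begin{gather}
 W=(c+2\bar c)P_3u,\label{eq:W}\\
 \begin{gathered}
 v_1=v^2+iA,\qquad \bar a_1=\kappa W-iA\bar v,\\
 (a-\tfrac12R)_1=v(a-\tfrac12R)-\kappa W,
 \end{gathered}\label{eq:system}\\
 (1-3\kappa)Wv=\tfrac i2RA-A_0-B_1 .\label{eq:obstruction}
\end{gather}
If in addition $W=0$, then locally $v=\sigma_1$ for a real function $\sigma$,
unique up to a constant, and $e^\sigma\theta$ has zero curvature and torsion.
\end{lemma}

\begin{proof}
The hypotheses say that $v_1=v^2+iA$ and $R=2(a+\bar a+|v|^2)$. Apply
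$\nabla_{\bar1}$ to the first equation and $\nabla_1$ to the second. This gives
\[ W=2(a+\bar a)_1+2iA\bar v+Rv-v_{1\bar1}. \]
Substituting $a=cb$ and~\eqref{eq:third} yields~\eqref{eq:W}. It follows that
$\bar a_1+iA\bar v=\bar cP_3u=\kappa W$. Put $m:=a-\frac12R=-\bar a-|v|^2$.
Then
\[ m_1=-\bar a_1-(v^2+iA)\bar v-v\bar a=vm-\kappa W, \]
which completes~\eqref{eq:system}. By~\eqref{eq:comm},
\[ iv_0=v_{1\bar1}-a_1-Rv=vm+B . \]
Consequently
\begin{align*}
 iv_{01}&=(v^2+iA)m+v(vm-\kappa W)+B_1,\\
 iv_{10}&=2v(vm+B)-A_0 .
\end{align*}
By~\eqref{eq:comm} the difference of these is $iAa-iA_{\bar1}v$. Since
$iA_{\bar1}-\kappa W-2B=(1-3\kappa)W$, we obtain~\eqref{eq:obstruction}.

If $W=0$, then $P_3u=0$, so locally $u=f+\bar f$ with $f_{\bar1}=0$. Take
$\sigma=2\Real(cf)$. Uniqueness holds because a real function with
$\sigma_1=0$ is locally constant.
\end{proof}

Observe that the right side of~\eqref{eq:obstruction} does not depend on $v$,
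and that $1-3\kappa=(c-\bar c)/(c+2\bar c)$ is nonzero when $c$ is not real.

\section{The sublaplacian with Reeb drift and its Green's function}
\label{sec:green}

For $0\le t\le\sqrt3$ put
\[ c_t:=\frac2{1-it},\qquad L_t:=-\frac4{1+t^2}(\Delta_b-tT)+R . \]
Thus $L_0=L$, $L_{\sqrt3}=\cL$ and $c_{\sqrt3}=e^{i\pi/3}$. These are operators
of Folland--Stein type~\cite{FS} with imaginary parameter; compare the
invariant sublaplacians on weighted densities in~\cite{GG}. Let $h=e^u$ and
$v=c_tu_1$. Since $\Delta_bh/h=\Delta_bu+2|u_1|^2$, we have
\begin{equation}\label{eq:linear}
 R^v=\frac{L_th}{h},\qquad N(c_t)=\frac{4(3-t^2)}{(1+t^2)^2}.
\end{equation}

We need some standard facts about an operator $\mathcal D=-k\Delta_b+V+q$ on
$M$, where $k>0$ is a constant, $V$ is a smooth real vector field and $q$ is a
smooth real function. Both $\mathcal D$ and its adjoint satisfy H\"ormander's
subelliptic estimates~\cite{Ho} and Bony's strong maximum principle~\cite{Bo}.
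Hence, for large $m$, the operator $\mathcal D+m$ is invertible on
$C^\infty(M)$, its inverse is strongly positive, and a power of the inverse is
compact on $C^0(M)$. The Krein--Rutman theorem gives a real \emph{principal
eigenvalue} $\lambda(\mathcal D)$ with a smooth eigenfunction $h>0$. For any
smooth $f>0$, evaluation at the extrema of $f/h$ shows that
\[ \min\frac{\mathcal Df}f\le\lambda(\mathcal D)\le\max\frac{\mathcal Df}f . \]
It follows that $\lambda(\mathcal D)$ depends continuously on the coefficients
and is unchanged on passing to a finite cover. It also follows that the
hypothesis on $\cL$ in Theorem~\ref{thm:general} means $\lambda(\cL)>0$. The CR
Yamabe constant has the sign of $\lambda(L_0)$.

If $\lambda(\mathcal D)>0$ and $\mathcal Df\ge0$ on an open set, then $f/h$ has
no negative local minimum there. We call this the minimum principle. Together
with the Fredholm alternative, it shows that $\mathcal D$ is then invertible on
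$C^\infty(M)$.

We next describe the model for the Green's function. On
$\bH=\mathbb{C}\times\mathbb{R}$, with coordinates $(z,s)$, let
\begin{gather*}
 \mathring\theta=ds+\tfrac i2(z\,d\bar z-\bar z\,dz),\qquad
 \mathring Z_1=\partial_z+\tfrac i2\bar z\,\partial_s,\\
 \Phi=\tfrac12|z|^2-is,\qquad \rho=|\Phi|^{1/2},\qquad
 \delta_\varepsilon(z,s)=(\varepsilon z,\varepsilon^2s).
\end{gather*}
Then $\Phi_{\bar1}=0$ and $\Phi_1=\bar z$. With $c=e^{i\pi/3}$, define
\[ \mathring G:=\exp\bigl(-2\Real(\bar c\log\Phi)\bigr)
   =\rho^{-2}e^{-\sqrt3\arg\Phi}. \]
For $u=\log\mathring G$ we find
\begin{equation}\label{eq:model}
 v=cu_1=-\frac{\bar z}\Phi,\qquad u_{11}=\frac{\bar c\,\bar z^2}{\Phi^2},
 \qquad b=-\frac{\bar c}\Phi .
\end{equation}
Therefore $R^v=A^v=0$. In particular $\mathring\cL\mathring G=0$ away from the
origin, where $\mathring\cL$ is the operator $\cL$ of $\bH$.

Given $p\in M$, Darboux's theorem and a linear symplectic change of $z$ provide
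coordinates centered at $p$ in which $\theta=\mathring\theta$ and in which $J$
agrees at $p$ with the Heisenberg structure $\mathring J$.

\begin{lemma}\label{lem:green}
If $\lambda(\cL)>0$, there is a unique smooth function $G>0$ on
$M\setminus\{p\}$ such that $\cL G=0$ and $G=\mathring G+O(\rho^{-1})$ near $p$.
Moreover, $\varepsilon^2G\circ\delta_\varepsilon\to\mathring G$ in
$C^\infty_{\mathrm{loc}}(\bH\setminus\{0\})$ as $\varepsilon\to0$.
\end{lemma}

We call $G$ the Green's function of $\cL$ with pole $p$. Its normalization does
not affect~\eqref{eq:formula}.

\begin{proof}
On compact sets, $\delta_\varepsilon^*J=\mathring J+O(\varepsilon)$ with all
derivatives. Hence the operator $\cL^{(\varepsilon)}$ of
$(\delta_\varepsilon^*J,\mathring\theta)$ has coefficients which differ from
those of $\mathring\cL$ by $O(\varepsilon)$, with all derivatives. So if $F$ is
smooth off the origin and homogeneous of degree $d$, then
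$\cL F=\mathring\cL F+O(\rho^{d-1})$. Let $\chi\ge0$ be a cutoff supported in
the chart and equal to one near $p$. Then
$f:=\cL(\chi\mathring G)=O(\rho^{-3})$ on $M\setminus\{p\}$.

We construct a barrier. We have
$\mathring\cL\mathring G^{1/2}=\frac12\mathring G^{1/2}|z|^2\rho^{-4}$, while
$\mathring\cL(-|z|^2\rho^{-3})=2\rho^{-3}$ on the axis $z=0$. Thus for small
$\delta>0$ the function
\[ F:=\mathring G^{1/2}-\delta|z|^2\rho^{-3}, \]
which is homogeneous of degree $-1$, satisfies $F>0$ and $\mathring\cL F>0$.
Hence $\cL F$ is at least a positive multiple of $\rho^{-3}$ near $p$. Let $h$
be the principal eigenfunction of $\cL$. For suitable large constants $C,C'$,
the function $H:=C(\chi F+C'h)$ satisfies $\cL H\ge|f|$ on $M\setminus\{p\}$.

Choose cutoffs $0\le\chi_j\le1$ which vanish near $p$ and equal one outside
neighborhoods shrinking to $p$. Solve $\cL w_j=-\chi_jf$ on $M$. The functions
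$H\pm w_j$ are supersolutions which tend to $+\infty$ at $p$, so $|w_j|\le H$
by the minimum principle. By the subelliptic estimates, a subsequence converges
in $C^\infty_{\mathrm{loc}}(M\setminus\{p\})$ to a function $w=O(\rho^{-1})$.
Then $G:=\chi\mathring G+w$ solves $\cL G=0$. It is nonnegative by the minimum
principle, and positive by the strong maximum principle. If $G'$ is another
such function, the minimum principle gives $|G-G'|\le\varepsilon G$ for all
$\varepsilon>0$, so $G=G'$.

Finally, $\varepsilon^2G\circ\delta_\varepsilon$ is annihilated by
$\cL^{(\varepsilon)}$ and converges locally uniformly to $\mathring G$. The
interior subelliptic estimates for $\cL^{(\varepsilon)}$ are uniform in
$\varepsilon$, so all derivatives converge.
\end{proof}

\section{The total $Q'$-curvature and the fundamental group}
\label{sec:integral}

We first integrate~\eqref{eq:identity} around a pole.

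\begin{proposition}\label{prop:pole}
Let $(M,J,\theta)$ be $Q$-flat with $\lambda(\cL)>0$. Let $G$ be the Green's
function with pole $p$, and let $v=e^{i\pi/3}(\log G)_1$. Then
\[ \int_MQ'=16\pi^2-4\int_M|A^v|^2 . \]
\end{proposition}

\begin{proof}
Let $u=\log G$ and $c=e^{i\pi/3}$. By~\eqref{eq:linear} we have $R^v=0$ and
$N(c)=0$. Since $W_{\bar1}=0$, the identity~\eqref{eq:identity} becomes
\begin{equation}\label{eq:offpole}
 -4|A^v|^2=R^2-4|A|^2+8\Real(\bar cuW)_{\bar1}+D
\end{equation}
on $M\setminus\{p\}$. Integrate this over $M\setminus\{\rho<\varepsilon\}$. By
scaling, a horizontal vector field of length $O(\varepsilon^{-k})$ has flux
$O(\varepsilon^{3-k})$ through $\{\rho=\varepsilon\}$. Lemma~\ref{lem:green}
gives $u=O(|\log\rho|)$ and $v=O(\rho^{-1})$, so the boundary terms coming from
$uW$, $R\bar v$ and $\bar Av$ tend to zero. The remaining boundary terms are
scale invariant. By Lemma~\ref{lem:green} they converge to $-\mathcal F$, where
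$\mathcal F$ is the flux out of $\{\rho\le1\}\subset\bH$ of the vector field
which defines $D$ for the model~\eqref{eq:model}.

In the model, \eqref{eq:identity} shows that $D=0$ off the origin, and the
vector field has length $O(\rho^{-3})$. We may therefore compute $\mathcal F$
on the infinite cylinder $z=e^{i\vartheta}$. The fluxes through this cylinder
which correspond to divergences $X_1$ and $X_{\bar1}$ are
$\iint X\bar z\,d\vartheta\,ds$ and $\iint Xz\,d\vartheta\,ds$, respectively.
On the cylinder we have $\Phi=\frac12-is$ and
\begin{gather*}
 v\bar v^2\,\bar z=-\frac1{\Phi\bar\Phi^2},\qquad
 u_{11}u_{\bar1}\,z=-\frac1{\Phi^2\bar\Phi},\\
 (2b-\bar b)u_{\bar1}\,\bar z=\frac2{|\Phi|^2}-\frac{c^2}{\bar\Phi^2}.
\end{gather*}
Also
\[ \int_{\mathbb R}\frac{ds}{|\Phi|^2}
   =\int_{\mathbb R}\frac{ds}{\Phi^2\bar\Phi}=2\pi,\qquad
   \int_{\mathbb R}\frac{ds}{\bar\Phi^2}=0 . \]
Thus $(v\bar v^2)_1$ has flux $-4\pi^2$, and $E$ has the real flux
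$-4\pi^2-8\pi^2=-12\pi^2$. Hence $\mathcal F=-32\pi^2+48\pi^2=16\pi^2$. The
result follows by letting $\varepsilon\to0$, with monotone convergence on the
left side of~\eqref{eq:offpole}.
\end{proof}

For infinite fundamental groups we use Miner's extension of a theorem of Fried
(\cite{M}; see also \cite[Theorem~3.1]{Al}). It concerns closed manifolds with
an atlas of charts in $\bH$ whose transition maps are similarities, that is,
compositions of translations, rotations and dilations. It states that the
developing map is a covering either of $\bH$ or of the complement of a point.

\begin{lemma}\label{lem:hopf}
Suppose that $W=0$, and that $v$ is a global section of $(T^{1,0}M)^*$ with
$R^v=A^v=0$ which is locally of the form $cu_1$, with $u$ real and $c\neq0$.
Then either $\tM$ is CR equivalent to $\bH\setminus\{0\}$, or $v=\sigma_1$ for
a real function $\sigma\in C^\infty(M)$.
\end{lemma}

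\begin{proof}
The local forms $e^\sigma\theta$ of Lemma~\ref{lem:rigid} have zero curvature
and torsion, so they are locally isomorphic to $\mathring\theta$. They agree up
to constant factors, and hence define an atlas whose transition maps are
similarities. Both $\bH$ and $\bH\setminus\{0\}$ are simply connected, so the
developing map identifies $\tM$ with one of them. A similarity with dilation
factor different from one has a fixed point in $\bH$. So if $\tM=\bH$, the deck
transformations preserve $\mathring\theta$, and $\sigma$ descends to $M$.
\end{proof}

\begin{proposition}\label{prop:betti}
Let $(M,J,\theta)$ be $Q$-flat with $\lambda(\cL)>0$ and
$H^1(M;\mathbb R)\ne0$. Then $\int_MQ'\le0$. If equality holds, then $\tM$ is
CR equivalent to $\bH\setminus\{0\}$.
\end{proposition}

\begin{proof}
By Poincar\'e duality there are a closed real one-form $\zeta$ and a closed
real two-form $\Psi$ with $\int\zeta\wedge\Psi=1$. After subtracting a suitable
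$d(f\theta)$ from $\Psi$, we may assume that $\theta\wedge\Psi=0$. Then
$\int\eta\wedge\Psi$ depends only on the horizontal part of a one-form $\eta$.

Write locally $\zeta=dx$. For $\tau\in\mathbb R$, the operator
$e^{-\tau x}\cL e^{\tau x}$ is globally defined and of the type considered in
Section~\ref{sec:green}. Let $\lambda(\tau)$ and $h^\tau$ be its principal
eigenvalue and eigenfunction, and put
\[ \eta^\tau:=\tau\zeta+d\log h^\tau,\qquad v^\tau:=c\,\eta^\tau(Z_1),\qquad
   c=e^{i\pi/3}. \]
By~\eqref{eq:linear}, $R^{v^\tau}=\lambda(\tau)$. Integrating the
definition~\eqref{eq:twisted} gives
\[ \lambda(\tau)\operatorname{Vol}(M)=\int_MR-2\int_M|v^\tau|^2 . \]
On the other hand,
\begin{equation}\label{eq:period}
 \tau=\int_M\eta^\tau\wedge\Psi ,
\end{equation}
so $|\tau|\le C\|v^\tau\|_{L^2}$. Hence $\lambda(\tau)\to-\infty$ as
$\tau\to\pm\infty$. Since $\lambda(0)>0$, there are $\tau_-<0<\tau_+$ with
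$\lambda(\tau_\pm)=0$. Write $v^\pm$ for the corresponding sections.
By~\eqref{eq:period}, $v^+\not\equiv v^-$.

The one-forms $\eta^\tau$ are closed, so \eqref{eq:identity} applies to
$v^\pm$, and $D$ is the divergence of a global vector field. Using $N(c)=0$ and
$W_{\bar1}=0$, we obtain
\[ -4\int_M|A^{v^\pm}|^2
   =\int_MQ'+8\tau_\pm\Real\int_M\bar c\,W\zeta(Z_{\bar1}). \]
A convex combination of these two equations eliminates the last term:
\[ \int_MQ'=-\frac4{\tau_+-\tau_-}
   \int_M\Bigl(\tau_+|A^{v^-}|^2+|\tau_-|\,|A^{v^+}|^2\Bigr)\le0 . \]

Suppose that equality holds, so that $A^{v^\pm}=0$. Put $w:=v^+-v^-$.
By~\eqref{eq:obstruction}, $Ww=0$. By~\eqref{eq:system}, $w$ and
$y:=w_{\bar1}$ satisfy
\begin{align*}
 w_1&=(v^++v^-)w, & w_{\bar1}&=y,\\
 y_1&=v^+y+\bigl(v^-_{\bar1}-\tfrac12R\bigr)w, & y_{\bar1}&=i\bar Aw .
\end{align*}
Along any horizontal curve this is a homogeneous linear system of ordinary
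differential equations. Any two points of $M$ are joined by such a curve, and
$w\not\equiv0$, so $w$ cannot vanish on a nonempty open set. Therefore $W=0$,
and Lemma~\ref{lem:hopf} applies to $v^+$.

It remains to exclude the case in which $v^+=\sigma^+_1$ globally. Then
$\hat\theta=e^{\sigma^+}\theta$ has zero curvature. Write locally
$v^-=\sigma^-_1$. The form $e^{\sigma^--\sigma^+}\hat\theta$ also has zero
curvature, so $\hat R^{-w}=0$, where \eqref{eq:twisted} is now formed with
respect to $\hat\theta$. Integrating this equation over $M$ gives $w\equiv0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The hypotheses lift to finite covers, and $\int Q'$ is multiplied by the
degree of the cover.

Suppose that $\pi_1(M)$ is finite. Proposition~\ref{prop:pole}, applied to
$\tM$, gives \eqref{eq:formula} and hence~\eqref{eq:bound}. If equality holds,
then for every pole $p$ we have $R^v=A^v=0$ on $\tM\setminus\{p\}$.
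By~\eqref{eq:obstruction}, $Wv$ is bounded. By Lemma~\ref{lem:green}, $v$ is
unbounded near $p$. Hence $W(p)=0$. Since $p$ is arbitrary, $W\equiv0$, and
Lemma~\ref{lem:rigid} shows that $\tM$ is locally CR equivalent to the sphere.
As $\tM$ is closed and simply connected, its developing map is a CR equivalence
onto $S^3$.

Suppose that $\pi_1(M)$ is infinite. Every closed orientable three-manifold
with infinite fundamental group has a finite cover with positive first Betti
number. This is Agol's theorem~\cite{Ag} in the hyperbolic case, and follows in
general from geometrization and earlier work; see~\cite{AFW}.
Proposition~\ref{prop:betti}, applied to such a cover, shows that
$\int_MQ'\le0$, with equality only if $\tM=\bH\setminus\{0\}$.

We finally check that equality holds in the two stated cases; this step uses
only that $\theta$ is $Q$-flat. If $\tM=S^3$, it follows from
$\int_{S^3}Q'=16\pi^2$. Let $\tM=\bH\setminus\{0\}$. By the CR Liouville
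theorem, the deck transformations extend to automorphisms of
$S^3=\bH\cup\{\infty\}$ which preserve $\{0,\infty\}$. After passing to a cover
of $M$ of degree at most two, they fix both points, and so are compositions of
rotations and dilations. They then preserve the pseudo-Einstein form
$\mathring\theta/|\Phi|$. This form corresponds to $v=-\bar z/(2\Phi)$, for
which $R^v=|z|^2/(2|\Phi|^2)=2|A^v|$. Hence $\int_MQ'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have just seen that equality holds in the two stated cases. For the other
assertions we may assume that $\int_MQ'\ge0$. If $\lambda(\cL)>0$, they follow
from Theorem~\ref{thm:general}.

Suppose instead that $\lambda(\cL)\le0$. Since $\lambda(L_0)>0$, there is a
$t\in(0,\sqrt3]$ with $\lambda(L_t)=0$. Let $e^u$ be the principal
eigenfunction of $L_t$, and let $v=c_tu_1$. Then $R^v=0$.
Integrating~\eqref{eq:identity}, and using $W_{\bar1}=0$, \eqref{eq:paneitz}
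and~\eqref{eq:linear}, we get
\[ \int_MQ'=-4\int_M|A^v|^2-\frac{4(3-t^2)}{(1+t^2)^2}\int_MuPu\le0 . \]
So this case does not occur if $\int_MQ'>0$. If $\int_MQ'=0$, then $A^v=0$, and
the divergence of~\eqref{eq:W} gives $Pu=0$. Now $M$ is embeddable
by~\cite{ChCY}, so $P_3u=0$ by~\cite[Theorem~1.1]{T}. Hence $W=0$
by~\eqref{eq:W}. The second alternative of Lemma~\ref{lem:hopf} would give a
contact form of zero curvature, which is impossible because the CR Yamabe
constant is positive. Therefore $\tM=\bH\setminus\{0\}$, the group $\pi_1(M)$
is infinite, and equality holds in~\eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
If the CR Yamabe constant is zero, then $\int_MQ'\le0$
by~\cite[Theorem~1.6]{T}. So $\int_MQ'=0$, and $M$ is a quotient of $\bH$
by~\cite[Theorem~1.3]{CY2}. If the CR Yamabe constant is positive, then
Theorem~\ref{thm:main} applies, because $P\ge0$ by~\cite{T}. When $\pi_1(M)$ is
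infinite, equality holds in~\eqref{eq:bound} and $\tM=\bH\setminus\{0\}$. When
$\pi_1(M)$ is finite, $M$ is diffeomorphic to a spherical space form by
Perelman's elliptization theorem (see~\cite{AFW}).

Suppose that $\int_MQ'\ge4\pi^2$. Then $|\pi_1(M)|\le4$. If $|\pi_1(M)|=4$,
equality holds in~\eqref{eq:bound}, and $\tM$ is the standard sphere. Otherwise
$M$ is $S^3$, $L(2,1)$, $L(3,1)$ or $L(3,2)$. The contact structure of an
embeddable CR manifold is fillable, and hence tight~\cite[Theorem~6.5.6]{Ge}.
On these four manifolds every tight contact structure is universally
tight~\cite{Gi,Hon}. By Eliashberg's theorem~\cite[Theorem~4.10.1]{Ge}, the
only tight contact structure on $S^3$ is the standard one. Thus $\tM$ is the
standard contact sphere. If $\int_MQ'>8\pi^2$, then \eqref{eq:bound} gives
$M=\tM$.
\end{proof}

\section{Immersed Reinhardt spheres with large total $Q'$-curvature}
\label{sec:example}

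Our examples are tubes over locally convex plane curves which turn through an
angle slightly larger than $2\pi$. Burns and Epstein~\cite{BE} computed their
invariant for Reinhardt domains, and related structures on the three-torus are
studied in~\cite{HT}.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Fix $\alpha,\beta>0$. Choose a smooth function $\varphi_*$ on $[0,2\pi]$ which
vanishes at both endpoints and satisfies $\varphi_*''<0$,
$\varphi_*'(0)=\alpha$ and $\varphi_*'(2\pi)=-\beta$. For $\ell\in(2\pi,3\pi)$
put
\begin{gather*}
 \varphi(x)=\frac\ell{2\pi}\,\varphi_*\Bigl(\frac{2\pi x}\ell\Bigr),\qquad
 n(x)=(\cos x,\sin x),\\
 \mathbf e_1=\frac2\alpha n'(0),\qquad \mathbf e_2=-\frac2\beta n'(\ell).
\end{gather*}
Then $|\det(\mathbf e_1,\mathbf e_2)|=4\sin\ell/(\alpha\beta)>0$. Let
$\gamma=\gamma^1\mathbf e_1+\gamma^2\mathbf e_2$ solve $\gamma'=n'/\varphi$ on
$(0,\ell)$, and let $y=y^1\mathbf e_1+y^2\mathbf e_2$ with
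$y^j\in\mathbb R/2\pi\mathbb Z$. The functions $\gamma^1-\frac12\log x$ and
$\gamma^2-\frac12\log(\ell-x)$ are smooth on $[0,\ell]$. Hence
\[ \bigl(\sqrt x\,e^{iy^1},\sqrt{\ell-x}\,e^{iy^2}\bigr)\longmapsto
   \bigl(e^{\gamma^1+iy^1},e^{\gamma^2+iy^2}\bigr) \]
extends to a smooth immersion of the sphere of radius $\sqrt\ell$ into
$\mathbb C^2$. Give $S^3$ the induced CR structure.

The form $\theta=n\cdot dy$ annihilates the complex tangent spaces. At $x=0$,
the function $n\cdot\mathbf e_1$ has a simple zero and
$n\cdot\mathbf e_2\ne0$. At $x=\ell$ the roles of $\mathbf e_1$ and
$\mathbf e_2$ are exchanged. So $\theta$ extends to a smooth contact form on
$S^3$. Put
\[ \nu=n'\cdot dy,\qquad
   \theta^1=\sqrt{\varphi/2}\,\bigl(\varphi^{-1}dx+i\nu\bigr). \]
Then $d\theta=dx\wedge\nu=i\theta^1\wedge\theta^{\bar1}$ and
$d\nu=-dx\wedge\theta$. The structure equations
\[ d\theta^1=\theta^1\wedge\omega_1^1+\bar A\,\theta\wedge\theta^{\bar1},
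   \qquad d\omega_1^1\equiv R\,\theta^1\wedge\theta^{\bar1}\pmod\theta \]
give
\begin{gather*}
 \omega_1^1=\tfrac i2(\varphi'\nu-\varphi\theta),\qquad A=-\tfrac i2\varphi,
 \qquad R=\tfrac12(\varphi-\varphi''),\\
 W=-\tfrac12\sqrt{\varphi/2}\,(\varphi'''+\varphi').
\end{gather*}
Since $R>0$, the CR Yamabe constant is positive.

For a function $\sigma(x)$ put $\psi=\varphi\sigma'$. Then
\[ \sigma_{1\bar1}=\tfrac12\psi',\qquad
   P_3\sigma=\tfrac12\sqrt{\varphi/2}\,(\psi''+\psi),\qquad
   \cP=\tfrac14\bigl((\psi')^2-\psi^2\bigr). \]
Choose
\[ \psi=\frac{g-\varphi'}3,\qquad
   g(x)=\frac{\alpha\sin(\ell-x)-\beta\sin x}{\sin\ell}. \]
This $\psi$ vanishes at both endpoints, so $\sigma$ is smooth on $S^3$. Also
$W=3P_3\sigma$. By Hirachi's transformation law~\cite[Lemma~5.4]{H1}, the
tensor $\hat W$ of $\hat\theta=e^\sigma\theta$ is a multiple of $W-3P_3\sigma$.
Hence $\hat\theta$ is pseudo-Einstein. From~\eqref{eq:identity} with $c=1$
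and~\eqref{eq:paneitz}, its total $Q'$-curvature is
$\int(R^2-4|A|^2-12\cP)\,\theta\wedge d\theta$.

Since $g''=-g$, and $g=\varphi'$ at the endpoints,
\begin{gather*}
 9\int_0^\ell\bigl((\psi')^2-\psi^2\bigr)dx
 =\int_0^\ell\bigl((\varphi'')^2-(\varphi')^2\bigr)dx-\bigl[gg'\bigr]_0^\ell,\\
 \bigl[gg'\bigr]_0^\ell
 =\frac{(\alpha^2+\beta^2)\cos\ell+2\alpha\beta}{\sin\ell}.
\end{gather*}
Integration in $y$ contributes the factor $16\pi^2\sin\ell/(\alpha\beta)$.
Therefore
\[ \int_{S^3}Q'=\frac{16\pi^2}{\alpha\beta}
   \left(\frac{(\alpha^2+\beta^2)\cos\ell+2\alpha\beta}3
   +I(\ell)\sin\ell\right), \]
where
\[ I(\ell)=\int_0^\ell\Bigl(\tfrac14(\varphi-\varphi'')^2-\varphi^2
   -\tfrac13(\varphi'')^2+\tfrac13(\varphi')^2\Bigr)dx \]
stays bounded as $\ell\to2\pi$. In this limit the total $Q'$-curvature tends to
$16\pi^2(\alpha+\beta)^2/(3\alpha\beta)$, which is arbitrarily large when
$\alpha/\beta$ is large.
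\end{proof}

\end{document}
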